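\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
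\newcommand{\cN}{\mathcal{N}}
\newcommand{\tu}{\tilde{\mathbf{u}}}
\newcommand{\tp}{\tilde{\phi}}
\newcommand{\tB}{\tilde{\mathbb{B}}}
\newcommand{\ua}{\underline{a}}
\newcommand{\sym}{\mathbb{R}^{2\times2}_{\mathrm{sym}}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dtau}{\,\mathrm{d}\tau}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{Tr}
\allowdisplaybreaks

\begin{document}

\title[Viscoelastic two-phase flows]{A short existence proof for a diffuse
interface model of viscoelastic two-phase flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an Oldroyd-B/Cahn--Hilliard system with stress diffusion in a
bounded planar domain. The density, viscosity and shear modulus depend on the
phase, and the potential is singular. We give a short proof of the theorem of
Liu and Trautwein on global weak solutions. The approximation alternates exact
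transport along a smooth flow with two linear problems and one minimization.
It needs no fixed-point argument and no regularization of the energy, and there
is only one passage to the limit. The $L^2$ bound for the Cauchy--Green tensor
is obtained by testing its equation with its high-frequency part. We also
correct a coefficient in the original energy inequality and show that the
corrected value is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this article is a phase field model for a mixture of two
incompressible viscoelastic fluids. It originates in Mokbel--Abels--Aland
\cite{MAA}, and we use the version with stress diffusion analyzed by
Liu--Trautwein \cite{LT}. As in \cite{LT}, the surface tension, the interface
width and the relaxation time are normalized to one.

Given a bounded domain $\Omega\subset\R^2$ and $T>0$, we look for a velocity
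$\bu$, a pressure $\pi$, an order parameter $\phi$, a chemical potential $q$
and a symmetric positive definite tensor $\B$ such that, in
$Q_T:=\Omega\times(0,T)$,
\begin{subequations}\label{eq:model}
\begin{align}
\partial_t(\rho(\phi)\bu)+\Div\big(\bu\otimes(\rho(\phi)\bu+\bJ)\big)
 -\Div\bS+\nabla\pi&=q\nabla\phi+\tfrac{\mu(\phi)}2\nabla\psi(\B),\\
\Div\bu&=0,\\
\partial_t\B+\bu\cdot\nabla\B-\nabla\bu\,\B-\B\,\nabla\bu^\top+\B-\I
 &=\tfrac{\kappa}{\mu(\phi)}\Delta\B,\label{eq:model-B}\\
\partial_t\phi+\bu\cdot\nabla\phi&=\Div(m(\phi)\nabla q),\\
-\Delta\phi+W'(\phi)+\tfrac{\mu'(\phi)}2\psi(\B)&=q.\label{eq:model-q}
\end{align}
Here $\kappa>0$ is a constant, $D\bu:=\frac12(\nabla\bu+\nabla\bu^\top)$, and
\begin{gather*}
\psi(\B):=\tr(\B-\ln\B-\I),\qquad \bJ:=-\rho'm(\phi)\nabla q,\\
\bS:=2\nu(\phi)D\bu+\mu(\phi)(\B-\I).
\end{gather*}
The functions $\rho,\nu,\mu,m$ are the density, viscosity, shear modulus and
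mobility, and $W$ is a singular potential. With $\bn$ the outer normal, we
prescribe
\begin{gather}
\bu=0,\quad\partial_\bn\phi=\partial_\bn q=0,\quad\partial_\bn\B=0
 \quad\text{on }\partial\Omega\times(0,T),\\
(\bu,\phi,\B)(0)=(\bu_0,\phi_0,\B_0)\quad\text{in }\Omega.\label{eq:initial}
\end{gather}
\end{subequations}
Smooth solutions obey the identity $\frac{\mathrm d}{\mathrm dt}\cE+\cD=0$,
where the energy and the dissipation are
\begin{align*}
\cE(\bu,\phi,\B)&:=\int_\Omega\Big(\frac{\rho(\phi)}2|\bu|^2
 +\frac{\mu(\phi)}2\psi(\B)+\frac12|\nabla\phi|^2+W(\phi)\Big)\dx,\\
\cD&:=\int_\Omega\Big(2\nu(\phi)|D\bu|^2+m(\phi)|\nabla q|^2
 +\frac{\mu(\phi)}2\tr(\B+\B^{-1}-2\I)+\frac\kappa2\cG(\B)\Big)\dx,
\end{align*}
and
$\cG(\B):=\sum_{i}|\B^{-1/2}(\partial_i\B)\B^{-1/2}|^2=-\nabla\B:\nabla\B^{-1}$.

\subsection{State of the Art}
Without elasticity, \eqref{eq:model} is the model of Abels--Garcke--Gr\"un
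\cite{AGG}. Its weak solutions were constructed by Abels--Depner--Garcke
\cite{ADG}, using an implicit time discretization and the treatment of singular
potentials by Abels--Wilke \cite{AW}. For a single Oldroyd-B fluid, the role of
the energy density $\psi$ was brought out by Hu--Leli\`evre \cite{HL}. With
stress diffusion and in two dimensions, Barrett--Boyaval \cite{BB} obtained weak
solutions and Constantin--Kliegl \cite{CK} proved global regularity. The
compressible case is due to Barrett--Lu--S\"uli \cite{BLS}.

Two-phase Oldroyd-B models with regular potentials were treated by Sieber
\cite{Sieber} and Garcke--Kov\'acs--Trautwein \cite{GKT}. Garcke--Trautwein
\cite{GT} allow a phase-dependent elastic energy and three dimensions. Their
energy contains a quadratic term, which gives an $L^2$ bound for $\B$ directly.
For a viscoelastoplastic variant, see Cheng--Lasarzik--Thomas \cite{CLT}.

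The only existence proof for \eqref{eq:model} known to us is that of \cite{LT}.
There the coupling terms are mollified, and the tensor equation is solved by a
Galerkin method with a regularized logarithm. The resulting solution operator is
inserted into a hybrid time discretization, which is solved by the
Leray--Schauder principle. Altogether, four limits are taken.

\subsection{Main Results}
The notation is collected in Section~\ref{sec:prelim}. We work under the
following hypotheses.

\begin{assumption}\label{ass}
The domain $\Omega\subset\R^2$ is bounded and smooth, and:
\begin{itemize}
\item[\textbf{(H1)}] $\rho(s)=\frac12(\rho_1+\rho_2)+\frac12(\rho_2-\rho_1)s$
with constants $\rho_1,\rho_2>0$.
\item[\textbf{(H2)}] $m,\nu\in C([-1,1])$ and $\mu\in C^1([-1,1])$ are positive.
\item[\textbf{(H3)}] $W\in C([-1,1])\cap C^2((-1,1))$, $W'(s)\to\pm\infty$ as
$s\to\pm1$, and $W''\ge-\omega$ for some $\omega\ge0$.
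\end{itemize}
\end{assumption}

\begin{definition}\label{def}
A finite energy weak solution of \eqref{eq:model} is a quadruple
$(\bu,\phi,q,\B)$ with the following properties.
\begin{enumerate}
\item Almost everywhere in $Q_T$, $|\phi|<1$ and $\B$ is symmetric positive
definite. The initial condition \eqref{eq:initial} holds, and
\begin{gather*}
\bu\in C_w([0,T];L^2_\sigma)\cap L^2(0,T;H^1_0),\qquad
\B\in C_w([0,T];L^2)\cap L^2(0,T;H^1),\\
\phi\in C_w([0,T];H^1)\cap L^2(0,T;H^2_\bn),\qquad W'(\phi)\in L^2(Q_T),\\
q\in L^2(0,T;H^1),\qquad \tr\ln\B\in L^\infty(0,T;L^1)\cap L^2(0,T;H^1).
\end{gather*}
\item For every $t\in[0,T]$ and $\bw\in C^\infty([0,T];C^\infty_{0,\sigma})$,
\begin{align*}
\big[(\rho(\phi)\bu,\bw)\big]_0^t=\int_0^t\Big(&(\rho(\phi)\bu,\partial_t\bw)
+\big(\bu\otimes(\rho(\phi)\bu+\bJ)-\bS,\nabla\bw\big)\\
&+\big(q\nabla\phi+\tfrac{\mu(\phi)}2\nabla\psi(\B),\bw\big)\Big)\dtau.
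\end{align*}
\item For every $t\in[0,T]$ and $\xi\in C^\infty([0,T];C^1(\overline\Omega))$,
\[
\big[(\phi,\xi)\big]_0^t=\int_0^t\Big((\phi,\partial_t\xi)
+(\phi\bu-m(\phi)\nabla q,\nabla\xi)\Big)\dtau.
\]
\item Equation \eqref{eq:model-q} holds a.e.\ in $Q_T$.
\item For every $t\in[0,T]$ and $\bC\in C^\infty(\overline{Q_T};\sym)$,
\[
\big[(\B,\bC)\big]_0^t=\int_0^t\Big((\B,\partial_t\bC+\bu\cdot\nabla\bC)
+(2\nabla\bu\,\B-\B+\I,\bC)
-\kappa\big(\nabla\B,\nabla\tfrac{\bC}{\mu(\phi)}\big)\Big)\dtau.
\]
\item For a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:energy}
\cE(\bu(t),\phi(t),\B(t))+\int_0^t\cD\dtau\le\cE_0:=\cE(\bu_0,\phi_0,\B_0).
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}[Proved in Section~\ref{sec:limit}]\label{thm}
Suppose Assumption~\ref{ass} holds. Let $\bu_0\in L^2_\sigma$, let
$\B_0\in L^2(\Omega;\sym)$ be positive definite a.e.\ with $\tr\ln\B_0\in L^1$,
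and let $\phi_0\in H^1$ satisfy $|\phi_0|\le1$ a.e.\ and have mean
$\overline{\phi_0}\in(-1,1)$. Then for every $T\in(0,\infty)$ the system
\eqref{eq:model} has a finite energy weak solution, and
\begin{equation}\label{eq:main-bound}
\sup_{t\in[0,T]}\norm{\B(t)}_{L^2}^2+\int_0^T\norm{\B}_{H^1}^2\dtau
\le C\big(1+\norm{\B_0}_{L^2}^2\big)^2 .
\end{equation}
The constant $C$ depends only on $\cE_0$, $T$, $\Omega$ and the coefficients of
the system.
\end{theorem}

\begin{remark}[Comparison with \cite{LT}]
Theorem~\ref{thm} is \cite[Theorem 1.2]{LT} under weaker hypotheses: we need
neither $m\in C^1$ nor $\mu'>0$. One coefficient has been corrected. Inequality
\eqref{eq:energy} contains the full dissipation of the energy identity, and by
\eqref{eq:G} below it controls $\frac\kappa4\norm{\nabla\tr\ln\B}_{L^2}^2$. This
agrees with the coefficient $\frac{\kappa}{2d}$, $d=2$, computed in
\cite[Section 4.1]{LT}. In \cite[Definition 1.1]{LT} the coefficient is printed
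as $\frac\kappa2$. Appendix~\ref{app} shows that the theorem is false with any
coefficient larger than $\frac\kappa4$.
\end{remark}

\subsection{Strategy of the Proof}
\emph{The approximation.} We keep the velocity in a finite-dimensional space of
smooth solenoidal fields and split each time step into four parts.
\begin{enumerate}
\item[(i)] All unknowns are carried along the flow of the old velocity. This
only rearranges the values of $\phi$ and $\det\B$, so the two singular terms of
the energy do not change.
\item[(ii)] The tensor diffuses and relaxes. Every entry is acted on by the same
scalar linear operator, so the maximum principle makes $\B$ uniformly positive
definite. Hence $\I-\B^{-1}$ is a legitimate test function.
\item[(iii)] The order parameter is updated by a minimization.
\item[(iv)] The velocity is updated by a linear system.
\end{enumerate}
A step of length $h$ satisfies the energy inequality up to an error $C_nh^2$,
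where $n$ indexes the velocity space. We choose $h=h_n$ with $C_nh_n\to0$ and
let $n\to\infty$.

Transport along the previous velocity is the method of characteristics of
Pironneau \cite{Pir}; Gigli--Mosconi \cite{GM} used it to construct
Navier--Stokes solutions. Its good behavior with respect to positivity and free
energy is known in the numerical analysis of Oldroyd-B fluids
\cite{LX,BLM,LNS}, and decoupled schemes for unmatched densities appear in
\cite{GGM}. In (iii) we use the convex splitting of Eyre \cite{Eyre} and, as in
\cite{LT}, a difference quotient in place of $\mu'$. The estimate for the mean
of $q$ and the use of the projected momentum follow \cite{ADG}.

\emph{The $L^2$ bound.} Testing \eqref{eq:model-B} with $\B$, as in
\cite[Section 5.1]{LT}, leads to a Gronwall inequality for
$y=\norm{\B}_{L^2}^2$ with the weight $\norm{\nabla\phi}_{L^4}^4$. To integrate
this weight one needs $\phi\in L^2(0,T;H^2)$, which in \cite[Section 5.2]{LT} is
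in turn deduced from the bound for $\B$. We therefore cannot borrow that
argument. Indeed, \eqref{eq:model-q} only gives
$\norm{\nabla\phi}_{L^4}^4\le C(1+\cD+y)$, and the resulting inequality is
quadratic in $y$.

Instead we test with the part $\bH$ of $\B$ that lies above a frequency
$\sqrt\lambda$. Diffusion then supplies a damping term
$\lambda\norm{\bH}_{L^2}^2$, which absorbs the bad term $y\norm{\bH}_{L^2}^2$ as
long as $y/\lambda$ is small. Nash's inequality and the $L^1$ bound for $\B$
keep this ratio small if $\ln\lambda$ grows at the integrable rate $C(1+\cD)$.
A moving frequency threshold is familiar from Schonbek's Fourier splitting
method \cite{Sch}.

\subsection{Outline}
Section~\ref{sec:prelim} fixes the notation and contains two auxiliary lemmata.
The discrete solutions are constructed in Section~\ref{sec:scheme}. In
Section~\ref{sec:existence} we prove the $L^2$ bound and pass to the limit.
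Appendix~\ref{app} concerns the coefficient $\frac\kappa4$ and is not used in
the existence proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and Standard Inequalities}
Function spaces are taken over $\Omega$ unless stated otherwise. We write
$(\cdot,\cdot)$ and $\norm\cdot$ for the inner product and norm of $L^2$,
$\norm\cdot_p$ for the norm of $L^p$, and $\overline f$ for the mean of $f$.
Matrices carry the Frobenius product, $(\nabla\bu)_{ij}=\partial_ju_i$ and
$(\bu\otimes\bw)_{ij}=u_iw_j$. The space of smooth, compactly supported,
solenoidal fields is $C^\infty_{0,\sigma}$. Its closure in $L^2$ is
$L^2_\sigma$, with orthogonal projection $\mathbb P_\sigma$. We put
$H^2_\bn:=\{f\in H^2:\partial_\bn f=0\}$, and $C_w$ denotes weak continuity.

From now on the data are as in Theorem~\ref{thm}. \emph{A constant $C$ depends
only on $\cE_0$, $T$, $\Omega$ and the coefficients.}

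We use Korn's identity $\norm{\nabla\bu}^2=2\norm{D\bu}^2$ on
$C^\infty_{0,\sigma}$, the $H^2$ regularity of the Neumann problem with its
estimate $\norm f_{H^2}\le C\norm{f-\Delta f}$, and the planar
Gagliardo--Nirenberg inequalities \cite{Nir}
\begin{equation}\label{eq:GN}
\norm f_4^2\le C\norm f\norm f_{H^1},\qquad
\norm f^2\le C\norm f_1\norm f_{H^1},\qquad
\norm f_4^2\le C\norm f_1\norm f_{H^2}.
\end{equation}

Set $\psi(\B)=+\infty$ if $\B\in\sym$ is not positive definite. Then $\psi$ is
nonnegative, convex and lower semicontinuous, with derivative $\I-\B^{-1}$.
Looking at eigenvalues, one finds
\begin{equation}\label{eq:psi}
C^{-1}\psi(\B)\le|\B|+|\tr\ln\B|\le C(1+\psi(\B)).
\end{equation}
If $\B\in H^1$ and $\psi(\B),\cG(\B)\in L^1$, then
$\partial_i\tr\ln\B=\tr(\B^{-1/2}(\partial_i\B)\B^{-1/2})$. To see this, apply
the chain rule to $\B+\varepsilon\I$ and use
$\cG(\B+\varepsilon\I)\le\cG(\B)$. Hence, as in \cite[Lemma 3.1]{BLS},
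\begin{equation}\label{eq:G}
|\nabla\tr\ln\B|^2\le2\,\cG(\B).
\end{equation}

\subsection{The Singular Potential}
The function $W_0(s):=W(s)+\frac\omega2s^2$ is convex. Let
\[
E(\zeta):=\int_\Omega\Big(\frac12|\nabla\zeta|^2+W_0(\zeta)\Big)\dx
\quad\text{if }\zeta\in H^1,\ |\zeta|\le1,
\]
and $E=+\infty$ elsewhere on $L^2$. We quote the following form of
\cite[Theorem 4.3]{AW}, stated in \cite[Section 3.2]{ADG}: if $f\in L^2$ belongs
to the subdifferential $\partial E(\phi)$, then
\begin{equation}\label{eq:dom}
\phi\in H^2_\bn,\qquad|\phi|<1\text{ a.e.},\qquad W_0'(\phi)\in L^2,
\end{equation}
and $f=-\Delta\phi+W_0'(\phi)$. We put
$\cK:=\{\zeta\in H^1:|\zeta|\le1,\ \overline\zeta=\overline{\phi_0}\}$.

\begin{lemma}\label{lem:W}
If $f\in L^2$ and $\phi$ minimizes $E-(f,\cdot)$ on $\cK$, then \eqref{eq:dom}
holds and $-\Delta\phi+W_0'(\phi)=f+c$ for some $c\in\R$. Moreover, every $\phi$
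with \eqref{eq:dom} satisfies
\begin{equation}\label{eq:W}
(W_0'(\phi),-\Delta\phi)\ge0,\qquad\nabla W(\phi)=W'(\phi)\nabla\phi.
\end{equation}
\end{lemma}

\begin{proof}
The function $s\mapsto\inf\{E(\zeta)-(f,\zeta):\overline\zeta=s\}$ is finite and
convex on $[-1,1]$, so it has a subgradient $c|\Omega|$ at the interior point
$\overline{\phi_0}$. Thus $\phi$ minimizes $E-(f+c,\cdot)$ on $L^2$, that is,
$f+c\in\partial E(\phi)$. Next, let $\phi_\varepsilon$ be the truncation of
$\phi$ at $\pm(1-\varepsilon)$. Then
$(W_0'(\phi_\varepsilon),-\Delta\phi)
=\int_\Omega W_0''(\phi_\varepsilon)|\nabla\phi_\varepsilon|^2\dx\ge0$ and
$\nabla W(\phi_\varepsilon)=W'(\phi_\varepsilon)\nabla\phi_\varepsilon$. Since
$|W_0'(\phi_\varepsilon)|\le|W_0'(\phi)|+|W_0'(0)|$, dominated convergence gives
\eqref{eq:W}.
\end{proof}

\subsection{High and Low Frequencies}
Let $A:=1-\Delta$ with domain $H^2_\bn$, acting on each entry of a matrix. For
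$\lambda\ge1$ we split $\B\in H^2_\bn$ as
\[
\B=\bL+\bH,\qquad\bL:=\lambda(\lambda+A)^{-1}\B,\qquad
\bH:=A(\lambda+A)^{-1}\B.
\]
Both parts lie in $H^2_\bn$, $\norm\bH\le\norm\B$ and $A\bL=\lambda\bH$. We
introduce the quadratic forms
\begin{align*}
Z_\lambda(\B)&:=(\B,\bH)=\norm\bH^2+\lambda^{-1}\norm\bL_{H^1}^2,\\
Y_\lambda(\B)&:=(A\B,\bH)=\lambda\norm\bH^2+\norm\bH_{H^1}^2.
\end{align*}
They belong to the operators $A(\lambda+A)^{-1}$ and $A^2(\lambda+A)^{-1}$. By
the spectral theorem, both are nonincreasing in $\lambda$, and
\begin{equation}\label{eq:ZY}
Z_\lambda(\B)\le\norm\B^2,\qquad
\lambda Z_\lambda(\B)+Y_\lambda(\B)=\norm\B_{H^1}^2.
\end{equation}

\begin{lemma}\label{lem:freq}
Suppose $\norm\B_1\le C$ and $Z_\lambda(\B)\le\delta\lambda$ with
$0<\delta\le1$. Then, with constants independent of $\delta$ and $\lambda$,
\[
\norm\B^2\le C\sqrt\delta\,\lambda,\qquad\norm\B_4^4\le C\lambda Y_\lambda(\B).
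\]
\end{lemma}

\begin{proof}
On scalar functions, $\lambda(\lambda+A)^{-1}$ preserves positivity and
multiplies integrals by $\frac\lambda{\lambda+1}$. It is thus a contraction in
$L^1$, and $\norm\bL_1\le C$. By hypothesis, $\norm\bH^2\le\delta\lambda$ and
$\norm\bL_{H^1}\le\sqrt\delta\,\lambda$. Now \eqref{eq:GN} gives
$\norm\bL^2\le C\sqrt\delta\,\lambda$ and
\[
\norm\bH_4^4\le C\lambda\norm\bH_{H^1}^2,\qquad
\norm\bL_4^4\le C\norm{A\bL}^2=C\lambda^2\norm\bH^2.\qedhere
\]
\end{proof}

\section{Approximate System}\label{sec:scheme}

\subsection{Time Discretization by Splitting}
Fix a sequence in $C^\infty_{0,\sigma}$ that is dense for the norm of
$C^1(\overline\Omega)$, and let $V_n$ be the span of its first $n$ elements. Let
$h=T/N\le1$ with $N\in\mathbb N$. Constants $C_n$, and those implied by $O_n$,
may also depend on $n$, but never on $h$ or the time step.

We call $(\bu,\phi,\B)\in V_n\times\cK\times L^2(\Omega;\sym)$ \emph{admissible}
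if $\cE(\bu,\phi,\B)\le\cE_0+1$. For such a triple $\B$ is positive definite
a.e. By \eqref{eq:psi} and the equivalence of norms on $V_n$,
\begin{equation}\label{eq:adm}
\norm\bu+\norm\phi_{H^1}+\norm\B_1+\norm{\tr\ln\B}_1+\norm\Sigma_1\le C,
\qquad\norm\bu_{C^2}\le C_n,
\end{equation}
where
\[
\Sigma=\Sigma(\phi,\B):=\mu(\phi)\B-\nabla\phi\otimes\nabla\phi.
\]
Starting from an admissible triple, we define $(\bu^+,\phi^+,q^+,\B^+)$ in four
consecutive steps.

\smallskip\noindent
(i) \emph{Transport.} Let $X_s$ be the flow of $\bu$, a smooth volume-preserving
diffeomorphism of $\overline\Omega$. Define $\tu$, $\tp$, $\B_s$ and
$\tB:=\B_h$ by
\[
\tu\circ X_h=\bu,\qquad\tp\circ X_h=\phi,\qquad
\B_s\circ X_s=\nabla X_s\,\B\,\nabla X_s^\top.
\]
Then $\tp\in\cK$, and $\tB\in L^2$ is positive definite a.e.

\smallskip\noindent
(ii) \emph{Stress diffusion.} With $a:=\kappa/\mu(\tp)$, find $\B^+\in H^2_\bn$
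such that
\begin{equation}\label{eq:step-B}
\B^+-\tB+h(\B^+-\I)=h\,a\,\Delta\B^+.
\end{equation}

\smallskip\noindent
(iii) \emph{Cahn--Hilliard step.} Let
$\mu[r,s]:=\int_0^1\mu'(s+\theta(r-s))\,\mathrm d\theta$. This function is
continuous, and $\mu[r,s](r-s)=\mu(r)-\mu(s)$. Find $\phi^+\in\cK$ with
\eqref{eq:dom} and $q^+\in H^1$ such that
\begin{gather}
(\phi^+-\tp,\xi)=-h\,(m(\tp)\nabla q^+,\nabla\xi)
 \qquad\text{for all }\xi\in H^1,\label{eq:step-phi}\\
q^+=-\Delta\phi^++W_0'(\phi^+)-\omega\tp+\tfrac12\mu[\phi^+,\tp]\,\psi(\B^+).
 \label{eq:step-q}
\end{gather}

\smallskip\noindent
(iv) \emph{Momentum step.} Put $\rho^+:=\rho(\phi^+)$, $\tilde\rho:=\rho(\tp)$
and $\bJ^+:=-\rho'm(\tp)\nabla q^+$. Find $\bu^+\in V_n$ such that, for all
$\bw\in V_n$,
\begin{equation}\label{eq:step-u}
(\rho^+\bu^+-\tilde\rho\tu,\bw)
=h\,\big(\bu^+\otimes\bJ^+-2\nu(\phi^+)D\bu^+-\Sigma(\phi,\B),\nabla\bw\big).
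\end{equation}

\subsection{Existence for the Discrete System}
We first record the effect of step (i).

\begin{lemma}[Transport]\label{lem:transport}
Let $(\bu,\phi,\B)$ be admissible and let $h$ be small, depending on $n$. Then
$\norm{\tu-\bu}\le C_nh$ and
\begin{equation}\label{eq:E1}
\cE(\tu,\tp,\tB)=\cE(\bu,\phi,\B)+h(\Sigma,\nabla\bu)+O_n(h^2).
\end{equation}
For $\xi$, $\bw$ and symmetric $\bC$ of norm at most one in
$C^2(\overline\Omega)$,
\begin{equation}\label{eq:consistent}
\begin{aligned}
(\tp-\phi,\xi)&=h(\phi\bu,\nabla\xi)+O_n(h^2),\\
(\tilde\rho\tu-\rho(\phi)\bu,\bw)
 &=h(\rho(\phi)\bu\otimes\bu,\nabla\bw)+O_n(h^2),\\
(\tB-\B,\bC)&=h(\B,\bu\cdot\nabla\bC)+2h(\nabla\bu\,\B,\bC)+O_n(h^2).
\end{aligned}
\end{equation}
Furthermore, $\norm\tB\le4\norm\B$ and
$\norm{\nabla\tp}_4\le2\norm{\nabla\phi}_4$. If $\B\in L^4$, then for all
symmetric $\bC\in H^1$,
\begin{equation}\label{eq:source}
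|(\tB-\B,\bC)|\le Ch\norm\B_4
\big(\norm\bu_4\norm{\nabla\bC}+\norm{\nabla\bu}\norm\bC_4\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:adm}, we have uniformly in $\Omega$, for $0\le s\le h$,
\[
X_s=\mathrm{id}+s\bu+O_n(s^2),\qquad
(\nabla X_s)^{\pm1}=\I\pm s\nabla\bu+O_n(s^2).
\]
This gives $\norm{\tu-\bu}\le C_nh$. Now change variables by $X=X_h$. As
$\det\nabla X=1$, the integrals of $\rho(\phi)|\bu|^2$, $W(\phi)$, $\mu(\phi)$
and $\mu(\phi)\ln\det\B$ are unaffected by the transport. The energy therefore
changes by
\[
\frac12\int_\Omega\Big(|(\nabla X)^{-\top}\nabla\phi|^2-|\nabla\phi|^2
+\mu(\phi)\tr\big(\nabla X\,\B\,\nabla X^\top-\B\big)\Big)\dx,
\]
and the expansions yield \eqref{eq:E1}. They also yield \eqref{eq:consistent}
when inserted in
\begin{gather*}
(\tp,\xi)=(\phi,\xi\circ X),\qquad
(\tilde\rho\tu,\bw)=(\rho(\phi)\bu,\bw\circ X),\\
(\B_s,\bC)=(\nabla X_s\,\B\,\nabla X_s^\top,\bC\circ X_s).
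\end{gather*}
For small $h$ the matrices $(\nabla X_s)^{\pm1}$ have operator norm at most $2$.
Hence $\norm{\B_s}_p\le4\norm\B_p$ and
$\norm{\nabla\tp}_4\le2\norm{\nabla\phi}_4$. Finally, differentiating the last
displayed identity gives, for smooth $\bC$,
\[
\tfrac{\mathrm d}{\mathrm ds}(\B_s,\bC)
=(\B_s,\bu\cdot\nabla\bC)+2(\nabla\bu\,\B_s,\bC).
\]
Integration over $(0,h)$, H\"older's inequality and density prove
\eqref{eq:source}.
\end{proof}

\begin{proposition}\label{prop:step}
Under the hypotheses of Lemma~\ref{lem:transport}, steps \textup{(ii)--(iv)}
have a solution. It satisfies $\B^+\ge\frac h{1+h}\I$,
\begin{equation}\label{eq:crude}
\norm{\B^+}^2+h\norm{\B^+}_{H^1}^2\le C(1+\norm\B^2),
\end{equation}
and
\begin{equation}\label{eq:E-step}
\cE(\bu^+,\phi^+,\B^+)+h\cD^++\tfrac12\norm{\nabla(\phi^+-\tp)}^2
\le\cE(\bu,\phi,\B)+C_nh^2.
\end{equation}
Here $\cD^+$ is the dissipation $\cD$ of $(\bu^+,q^+,\B^+)$, formed with the
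coefficients $\nu(\phi^+)$, $m(\tp)$ and $\mu(\tp)$.
\end{proposition}

\begin{proof}
\underline{\emph{Stress diffusion.}}
After division by $a$, \eqref{eq:step-B} is a coercive linear Neumann problem.
The Lax--Milgram lemma and elliptic regularity give a symmetric solution
$\B^+\in H^2_\bn\subset C(\overline\Omega)$. Multiplication by $\B^+/a$ gives
\eqref{eq:crude}. For $e\in\R^2$, the function $z=e\cdot(\B^+-\frac h{1+h}\I)e$
satisfies
\[
(1+h)z-ha\Delta z=e\cdot\tB e\ge0.
\]
Multiplying by $\min\{z,0\}/a$, we find $z\ge0$. In particular $\psi(\B^+)$ is
bounded and $(\B^+)^{-1}\in H^1$. We multiply \eqref{eq:step-B} by
$\frac12\mu(\tp)(\I-(\B^+)^{-1})$ and use the convexity of $\psi$:
\begin{equation}\label{eq:E2}
\cE(\tu,\tp,\B^+)+\frac h2\int_\Omega\Big(\mu(\tp)
\tr\big(\B^++(\B^+)^{-1}-2\I\big)+\kappa\,\cG(\B^+)\Big)\dx\le\cE(\tu,\tp,\tB).
\end{equation}

\underline{\emph{Cahn--Hilliard step.}}
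Let $\cN$ be the inverse of $-\Div(m(\tp)\nabla\,\cdot\,)$, with Neumann
condition, on functions of mean zero. Define
\begin{gather*}
b(x,s):=\tfrac12\mu[s,\tp(x)]\,\psi(\B^+(x))-\omega\tp(x),\\
P(\zeta):=\frac1{2h}\big(\cN(\zeta-\tp),\zeta-\tp\big)
+\int_\Omega\int_0^{\zeta(x)}b(x,s)\,\mathrm ds\dx.
\end{gather*}
The function $b$ is bounded, and continuous in $s$. So $P$ is bounded and
$L^2$-continuous on $\cK$, and $E+P$ has a minimizer $\phi^+\in\cK$ by the
direct method. We differentiate $P$ along segments in $\cK$ starting at $\phi^+$
and use the convexity of $E$. This shows that $\phi^+$ minimizes $E-(f,\cdot)$
on $\cK$, where
\[
f=-h^{-1}\cN(\phi^+-\tp)-b(\cdot,\phi^+).
\]
With the constant $c$ of Lemma~\ref{lem:W}, the function
$q^+:=c-h^{-1}\cN(\phi^+-\tp)$ satisfies \eqref{eq:step-phi} and
\eqref{eq:step-q}. Take $\xi=q^+$ in the first equation and multiply the second
by $\phi^+-\tp$. Since $W_0$ is convex and $\omega\ge0$, we have
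$(W_0'(\phi^+)-\omega\tp)(\phi^+-\tp)\ge W(\phi^+)-W(\tp)$. Hence
\begin{equation}\label{eq:E3}
\cE(0,\phi^+,\B^+)+\tfrac12\norm{\nabla(\phi^+-\tp)}^2
+h\int_\Omega m(\tp)|\nabla q^+|^2\dx\le\cE(0,\tp,\B^+).
\end{equation}

\underline{\emph{Momentum step.}}
Because $\rho$ is affine, \eqref{eq:step-phi} with $\xi=\frac12\rho'|\bw|^2$
gives $h(\bw\otimes\bJ^+,\nabla\bw)=\frac12((\rho^+-\tilde\rho)\bw,\bw)$. The
quadratic form of the linear system \eqref{eq:step-u} is therefore
\[
\int_\Omega\Big(\frac{\rho^++\tilde\rho}2|\bw|^2+2h\nu(\phi^+)|D\bw|^2\Big)\dx.
\]
It is positive definite, so $\bu^+$ exists. The choice $\bw=\bu^+$ gives
\begin{equation}\label{eq:E4}
\int_\Omega\Big(\frac{\rho^+}2|\bu^+|^2-\frac{\tilde\rho}2|\tu|^2
+\frac{\tilde\rho}2|\bu^+-\tu|^2+2h\nu(\phi^+)|D\bu^+|^2\Big)\dx
=-h(\Sigma,\nabla\bu^+).
\end{equation}

\underline{\emph{Energy inequality.}}
Add \eqref{eq:E1}, \eqref{eq:E2}, \eqref{eq:E3} and \eqref{eq:E4}. By
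\eqref{eq:adm} and the equivalence of norms on $V_n$, the terms with $\Sigma$
contribute
\begin{align*}
h(\Sigma,\nabla(\bu-\bu^+))&\le C_nh\big(\norm{\bu-\tu}+\norm{\tu-\bu^+}\big)\\
&\le C_nh^2+\int_\Omega\frac{\tilde\rho}2|\bu^+-\tu|^2\dx.
\end{align*}
This proves \eqref{eq:E-step}.
\end{proof}

\subsection{Construction of Approximate Solutions}
Only finitely many constants $C_n$ occur in this paper. We fix $h=h_n\le1/n$ so
small that Lemma~\ref{lem:transport} applies and that $C_nh\le1/n$ for each of
them.

Let $\bu^0$ be the $L^2$ projection of $\bu_0$ onto $V_n$, and let
$\phi^0=\phi_0$ and $\B^0=\B_0$. As $n\to\infty$, we have $\bu^0\to\bu_0$ in
$L^2$, so the energy $\cE^0$ of this triple tends to $\cE_0$. We consider only
$n$ with $\cE^0+T/n\le\cE_0+1$. Iterating (i)--(iv) produces
$(\bu^k,\phi^k,q^k,\B^k)$, with energy $\cE^k$ and dissipation $\cD^k$. By
\eqref{eq:E-step} and induction,
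\begin{equation}\label{eq:E-sum}
\cE^k+\sum_{j=1}^k\Big(h\cD^j+\tfrac12\norm{\nabla(\phi^j-\tp^{j-1})}^2\Big)
\le\cE^0+\frac{kh}n\le\cE_0+1,\qquad k\le N.
\end{equation}
In particular, each iterate is admissible, so the iteration does reach $k=N$.
Put $g_k:=1+\cD^k$ for $1\le k\le N$. Since $\cE\ge|\Omega|\min W$, we have
\begin{equation}\label{eq:g-sum}
\sum_{k=1}^Nhg_k\le C.
\end{equation}
By \eqref{eq:adm}, \eqref{eq:GN}, \eqref{eq:G}, Korn's identity and Poincar\'e's
inequality,
\begin{equation}\label{eq:g}
\norm{\nabla\bu^k}^2+\norm{\bu^k}_4^4+\norm{\nabla q^k}^2
+\norm{\tr\ln\B^k}_{H^1}^2\le Cg_k.
\end{equation}

\section{Existence of Weak Solutions}\label{sec:existence}

\subsection{Stronger Uniform Estimates}
We first estimate $\phi$ and $q$ in terms of $\B$, and then $\B$ itself.

\begin{lemma}\label{lem:elliptic}
For $1\le k\le N$,
\begin{align}
\norm{\phi^k}_{H^2}^2+\norm{\nabla\phi^k}_4^4&\le C(g_k+\norm{\B^k}^2),
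 \label{eq:phi-H2}\\
\norm{q^k}_{H^1}^2+\norm{W_0'(\phi^k)}^2&\le C'(g_k+\norm{\B^k}^2),
 \label{eq:q-H1}
\end{align}
where $C'$ may also depend on $\overline{\phi_0}$.
\end{lemma}

\begin{proof}
Write \eqref{eq:step-q} as $-\Delta\phi^k+W_0'(\phi^k)=\overline{q^k}+r$. By
\eqref{eq:psi}, \eqref{eq:g} and Poincar\'e's inequality,
$\norm r^2\le C(g_k+\norm{\B^k}^2)$. Multiplication by $-\Delta\phi^k$ and
\eqref{eq:W} give $\norm{\Delta\phi^k}\le\norm r$. Together with \eqref{eq:GN}
and \eqref{eq:adm}, this proves \eqref{eq:phi-H2}.

Since $|\overline{\phi_0}|<1$, (H3) implies
$|W_0'(s)|\le C'W_0'(s)(s-\overline{\phi_0})+C''$ on $(-1,1)$, with constants
depending on $\overline{\phi_0}$. Multiplication of the equation by
$\phi^k-\overline{\phi_0}$, which has mean zero, therefore gives
$\norm{W_0'(\phi^k)}_1\le C'(1+\norm r)$. Integrating the equation, we obtain
the same bound for $|\overline{q^k}|$. The equation itself then gives
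\eqref{eq:q-H1}.
\end{proof}

\begin{proposition}\label{prop:B}
We have
\[
\max_{k\le N}\norm{\B^k}^2+\sum_{k=1}^Nh\norm{\B^k}_{H^1}^2
\le C(1+\norm{\B_0}^2)^2.
\]
\end{proposition}

\begin{proof}
Let $\ua:=\kappa/\max\mu$. The number $\delta\in(0,1]$ will be fixed below.

\underline{\emph{One step.}}
Let $1\le k<N$, and suppose that $Z_\lambda(\B^k)\le\delta\lambda$ for some
$\lambda\ge1$. Write $Z,Y$ for the values of $Z_\lambda,Y_\lambda$ at $\B^k$,
and $Z^+,Y^+$ for their values at $\B^{k+1}$. Let $\bH$ be the high-frequency
part of $\B^{k+1}$. Lemma~\ref{lem:freq} and \eqref{eq:crude} give
\begin{equation}\label{eq:known}
\norm{\B^k}^2\le C\sqrt\delta\,\lambda,\qquad
\norm{\B^k}_4^4\le C\lambda Y,\qquad
\norm\bH^2\le\norm{\B^{k+1}}^2\le C\lambda.
\end{equation}
We write \eqref{eq:step-B} in the form
\[
\frac{\B^{k+1}-\B^k}h+aA\B^{k+1}=\frac{\tB^k-\B^k}h+(a-1)\B^{k+1}+\I
\]
and multiply by $\bH$. The convexity of $Z_\lambda$ gives
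$(\B^{k+1}-\B^k,\bH)\ge\frac12(Z^+-Z)$. In the second term we insert
$A\B^{k+1}=\lambda\bH+A\bH$ and integrate by parts in $(aA\bH,\bH)$. The last
two terms contribute at most $C\lambda$. Thus
\begin{equation}\label{eq:test}
\frac{Z^+-Z}{2h}+\ua Y^+\le\norm{\nabla a}_4\norm\bH_4\norm{\nabla\bH}
+\frac1h(\tB^k-\B^k,\bH)+C\lambda.
\end{equation}
Lemma~\ref{lem:transport} gives $\norm{\nabla a}_4\le C\norm{\nabla\phi^k}_4$.
We apply \eqref{eq:GN}, Young's inequality and \eqref{eq:phi-H2}, and then
\eqref{eq:known} together with $\lambda\norm\bH^2\le Y^+$:
\begin{align*}
\norm{\nabla a}_4\norm\bH_4\norm{\nabla\bH}
&\le C\norm{\nabla\phi^k}_4\norm\bH^{1/2}(Y^+)^{3/4}\\
&\le\frac\ua8Y^++C(g_k+\norm{\B^k}^2)\norm\bH^2
\le\Big(\frac\ua8+C_0\sqrt\delta\Big)Y^++Cg_k\lambda.
\end{align*}
The constant $C_0$ does not depend on $\delta$, and we fix $\delta$ with
$C_0\sqrt\delta\le\ua/8$. Next, $\norm\bH_4^4\le C\lambda Y^+$ by \eqref{eq:GN}
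and \eqref{eq:known}. Hence \eqref{eq:source}, \eqref{eq:known}, Young's
inequality and \eqref{eq:g} give
\begin{align*}
\frac1h(\tB^k-\B^k,\bH)
&\le C(\lambda Y)^{1/4}\Big(\norm{\bu^k}_4(Y^+)^{1/2}
+\norm{\nabla\bu^k}(\lambda Y^+)^{1/4}\Big)\\
&\le\frac\ua4(Y+Y^+)+Cg_k\lambda.
\end{align*}
Inserting both bounds in \eqref{eq:test}, we arrive at
\begin{equation}\label{eq:one-step}
Z^++\ua hY^+\le Z+\tfrac12\ua hY+C_*hg_k\lambda,
\end{equation}
where $C_*$ has the same dependence as $C$.

\underline{\emph{Induction.}}
By \eqref{eq:ZY} and \eqref{eq:crude}, we can choose
$\lambda_1=C(1+\norm{\B_0}^2)\ge1$ such that
$Z_{\lambda_1}(\B^1)+\ua hY_{\lambda_1}(\B^1)\le\delta\lambda_1$. Define
\[
\lambda_{k+1}:=\Big(1+\frac{C_*}\delta hg_k\Big)\lambda_k,\qquad
Z^k:=Z_{\lambda_k}(\B^k),\qquad Y^k:=Y_{\lambda_k}(\B^k).
\]
We claim that, for $1\le k\le N$,
\begin{equation}\label{eq:induction}
Z^k+\ua hY^k+\frac\ua2\sum_{j=1}^{k-1}hY^j\le\delta\lambda_k.
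\end{equation}
This holds for $k=1$. If it holds for some $k<N$, then \eqref{eq:one-step}
applies with $\lambda=\lambda_k$. Since both forms are nonincreasing in
$\lambda$, the left-hand side of \eqref{eq:induction} grows by at most
$C_*hg_k\lambda_k=\delta(\lambda_{k+1}-\lambda_k)$ from $k$ to $k+1$. The claim
follows.

By \eqref{eq:g-sum}, $\lambda_N\le C\lambda_1$. Lemma~\ref{lem:freq} now gives
$\norm{\B^k}^2\le C\lambda_1$, and by \eqref{eq:ZY} and \eqref{eq:induction},
\[
\sum_{k=1}^Nh\norm{\B^k}_{H^1}^2=\sum_{k=1}^Nh(\lambda_kZ^k+Y^k)
\le C\lambda_1^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{sec:limit}
For $t\in((k-1)h,kh]$ we set
\[
(\bu_n,\phi_n,q_n,\B_n,\tp_n)(t):=(\bu^k,\phi^k,q^k,\B^k,\tp^{k-1}),
\]
and we give $(\bu_n,\phi_n,\B_n)$ the value $(\bu^0,\phi_0,\B_0)$ at $t=0$. Let
$\bJ_n:=-\rho'm(\tp_n)\nabla q_n$. By \eqref{eq:adm},
\eqref{eq:E-sum}--\eqref{eq:g}, Lemma~\ref{lem:elliptic} and
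Proposition~\ref{prop:B},
\begin{equation}\label{eq:bounds}
\begin{aligned}
&\bu_n,\ \B_n,\ \nabla\phi_n&&\text{are bounded in }
 L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\\
&q_n,\ \tr\ln\B_n&&\text{are bounded in }L^2(0,T;H^1),\\
&W_0'(\phi_n)&&\text{is bounded in }L^2(Q_T).
\end{aligned}
\end{equation}
Moreover, $\norm{\tp_n-\phi_n}_{L^2(0,T;H^1)}^2\le Ch$ by \eqref{eq:E-sum} and
Poincar\'e's inequality. We pass to subsequences without relabeling.

\smallskip
\underline{\emph{Approximate equations.}}
Fix smooth time-independent test functions $\xi$, $\bC$ and
$\bw\in\bigcup_jV_j$. We add \eqref{eq:consistent} to \eqref{eq:step-phi},
\eqref{eq:step-u} and the weak form of \eqref{eq:step-B}, and sum over the time
steps. As $n\to\infty$, uniformly in $t\in[0,T]$,
\begin{equation}\label{eq:approx}
\begin{aligned}
\big[(\phi_n,\xi)\big]_0^t
&=\int_0^t(\phi_n\bu_n-m(\tp_n)\nabla q_n,\nabla\xi)\dtau+o(1),\\
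\big[(\rho(\phi_n)\bu_n,\bw)\big]_0^t
&=\int_0^t\big(\bu_n\otimes(\rho(\phi_n)\bu_n+\bJ_n)\\
&\qquad\quad-2\nu(\phi_n)D\bu_n-\Sigma(\phi_n,\B_n),\nabla\bw\big)\dtau+o(1),\\
\big[(\B_n,\bC)\big]_0^t
&=\int_0^t\Big((\B_n,\bu_n\cdot\nabla\bC)+(2\nabla\bu_n\B_n-\B_n+\I,\bC)\\
&\qquad\quad-\kappa\big(\nabla\B_n,\nabla\tfrac{\bC}{\mu(\tp_n)}\big)\Big)\dtau
+o(1).
\end{aligned}
\end{equation}
There are three errors to account for. The remainders in \eqref{eq:consistent}
sum to $O_n(h)$. The terms evaluated at the old time level are $O_n(1)$ by
\eqref{eq:adm}, so shifting their index costs another $O_n(h)$. Both errors tend
to zero by the choice of $h$. Finally, the three integrands are bounded in
$L^2(0,T)$ by \eqref{eq:bounds}, so replacing the upper limit $kh$ by $t$ costs
$O(\sqrt h)$.

\smallskip
\underline{\emph{Compactness.}}
The integrals in \eqref{eq:approx} are uniformly H\"older continuous in $t$. We
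apply the Arzel\`a--Ascoli theorem for a countable dense set of test functions.
This gives weakly continuous functions $\phi$, $\B$, $\mathbf p$ such that, for
every $t\in[0,T]$,
\[
\phi_n(t)\rightharpoonup\phi(t)\text{ in }H^1,\quad
\B_n(t)\rightharpoonup\B(t)\text{ in }L^2,\quad
\mathbb P_\sigma(\rho(\phi_n)\bu_n)(t)\rightharpoonup\mathbf p(t)
\text{ in }L^2_\sigma.
\]
In particular, $\phi_n(t)\to\phi(t)$ in $L^2$. Every weak cluster point
$\mathbf v\in L^2_\sigma$ of $\bu_n(t)$ therefore solves
$\mathbb P_\sigma(\rho(\phi(t))\mathbf v)=\mathbf p(t)$. Since $\rho>0$, this
equation has at most one solution in $L^2_\sigma$. So $\bu_n(t)$ converges
weakly to some $\bu(t)$. The same argument, applied to $\bu(t_j)$ with
$t_j\to t$, shows that $\bu\in C_w([0,T];L^2_\sigma)$. Taking $t=0$ gives
\eqref{eq:initial}.

Let $f_n$ be one of $\bu_n$, $\B_n$, $\nabla\phi_n$, and let $f$ be its limit.
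By \eqref{eq:bounds}, $f_n\rightharpoonup f$ in $L^2(0,T;H^1)$. The embedding
$L^2\subset(H^1)'$ is compact, so $f_n\to f$ in $L^2(0,T;(H^1)')$ by dominated
convergence. From $\norm{f_n-f}^2\le\norm{f_n-f}_{(H^1)'}\norm{f_n-f}_{H^1}$ we
conclude that
\begin{equation}\label{eq:strong}
\bu_n\to\bu,\quad\B_n\to\B\quad\text{in }L^2(Q_T),\qquad
\phi_n,\tp_n\to\phi\quad\text{in }L^2(0,T;H^1).
\end{equation}
We may assume that these functions and $\nabla\phi_n$ converge a.e., and that
$q_n\rightharpoonup q$ in $L^2(0,T;H^1)$. Proposition~\ref{prop:B} and weak
lower semicontinuity give \eqref{eq:main-bound}.

\smallskip
\underline{\emph{The singular terms.}}
By Fatou's lemma, $\psi(\B)\in L^\infty(0,T;L^1)$. Thus $\B$ is positive
definite a.e.\ and $\tr\ln\B\in L^\infty(0,T;L^1)$. In the same way, the bound
for $W_0'(\phi_n)$ forces $|\phi|<1$ a.e. A bounded sequence in $L^2(Q_T)$ that
converges a.e.\ converges weakly to the same limit. Hence, in $L^2(Q_T)$,
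\[
W_0'(\phi_n)\rightharpoonup W_0'(\phi),\quad
\tr\ln\B_n\rightharpoonup\tr\ln\B,\quad
\mu[\phi_n,\tp_n]\psi(\B_n)\rightharpoonup\mu'(\phi)\psi(\B).
\]
Together with \eqref{eq:bounds} and \eqref{eq:step-q}, this proves (1) and (4)
of Definition~\ref{def}.

\smallskip
\underline{\emph{The evolution equations.}}
By \eqref{eq:strong}, each integrand in \eqref{eq:approx} is a sum of products
of a weakly and a strongly convergent sequence in $L^2(Q_T)$. For instance,
$\nabla(\bC/\mu(\tp_n))$ converges strongly. So \eqref{eq:approx} holds for the
limit functions, without error terms. Each resulting identity has the form
\[
\big[(f,\xi)\big]_0^t=\int_0^t\ell_\tau(\xi)\dtau,\qquad
|\ell_\tau(\xi)|\le G(\tau)\norm\xi_{C^1},\quad G\in L^2(0,T),
\]
and extends by density in $C^1(\overline\Omega)$. For a time-dependent $\xi$, we
apply it on $[s,t]$ with $\partial_t\xi(s)$, integrate over $s\in(0,t)$, and add
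the identity for $\xi(0)$. This gives (3) and (5).

To obtain (2), it remains to rewrite the force. Let
$\bw\in C^\infty_{0,\sigma}$. By \eqref{eq:model-q} and \eqref{eq:W}, for a.e.\
$t$,
\[
q\nabla\phi+\tfrac{\mu(\phi)}2\nabla\psi(\B)
=\nabla\Big(\tfrac12|\nabla\phi|^2+W(\phi)+\tfrac{\mu(\phi)}2\psi(\B)\Big)
-\Div(\nabla\phi\otimes\nabla\phi).
\]
The product of this expression with $\bw$ has integral
$(\nabla\phi\otimes\nabla\phi,\nabla\bw)$. Since also
$(\mu(\phi)\I,\nabla\bw)=0$, (2) follows.

\smallskip
\underline{\emph{Energy dissipation inequality.}}
Let $\cD_n$ be the step function with values $\cD^k$. By \eqref{eq:E-sum},
\[
\cE(\bu_n(t),\phi_n(t),\B_n(t))+\int_0^t\cD_n\dtau\le\cE_0+o(1).
\]
For a.e.\ $t$, Fatou's lemma applies to the energy and to the relaxation term in
$\cD_n$. The other three terms are integrals of $|c_nf_n|^2$, where
$f_n\in\{D\bu_n,\nabla q_n,\nabla\B_n\}$ converges weakly in $L^2(Q_T)$ to some
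$f$, and the linear maps $c_n(x,\tau)$ converge a.e.\ to some $c$. By Egorov's
theorem, off a set of arbitrarily small measure $c$ is bounded and $c_n\to c$
uniformly. There $c_nf_n\rightharpoonup cf$ in $L^2$. These terms are therefore
lower semicontinuous as well, and \eqref{eq:energy} follows.
Theorem~\ref{thm} is proved.\qed

\appendix
\section{The Coefficient in the Energy Inequality}\label{app}

\begin{proposition}
Let Assumption~\ref{ass} hold with $W\ge W(0)=0$, and let $c>\frac\kappa4$.
There are smooth data as in Theorem~\ref{thm} for which no quadruple satisfies
\textup{(1)--(5)} of Definition~\ref{def} together with the version of
\eqref{eq:energy} in which $\frac\kappa2\cG(\B)$ is replaced by
$c|\nabla\tr\ln\B|^2$.
\end{proposition}

\begin{proof}
Let $\beta\in H^2_\bn$ satisfy $-\Delta\beta=\sigma\beta$ and $\norm\beta=1$.
Take $\bu_0=0$, $\phi_0=0$ and $\B_0=(1+\varepsilon\beta)\I$, so that
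$\cE_0=\frac12\mu(0)\varepsilon^2+O(\varepsilon^3)$. In this proof constants may
depend on $\sigma$ and $c$, but not on $\varepsilon$. Suppose that such a
quadruple exists for all small $\varepsilon>0$. Its energy inequality and
$\overline\phi=0$ give
\begin{gather*}
\norm\phi_{L^\infty(0,T;H^1)}^2+\norm{\psi(\B)}_{L^\infty(0,T;L^1)}
=O(\varepsilon^2),\\
\int_0^T\big(\norm{\nabla\bu}^2+\norm{\nabla q}^2
+\norm{\nabla\tr\ln\B}^2\big)\dtau=O(\varepsilon^2).
\end{gather*}
The proof of \eqref{eq:phi-H2}, applied to \eqref{eq:model-q}, then shows that
\[
\norm{\nabla\phi}_4^4\le C\varepsilon^2
\big(1+\norm{\nabla q}^2+\norm{\nabla\tr\ln\B}^2+\norm\B^2\big).
\]
The tensor $\mathbb M:=\B-\I$ lies in $L^2(0,T;H^1)\cap L^4(Q_T)$, and by (5)
its time derivative lies in the dual space $L^2(0,T;(H^1)')+L^{4/3}(Q_T)$. So
$\norm{\mathbb M}^2$ is absolutely continuous and we may test with $\mathbb M$.
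With \eqref{eq:GN} we get
\[
\tfrac{\mathrm d}{\mathrm dt}\norm{\mathbb M}^2+C^{-1}\norm{\mathbb M}_{H^1}^2
\le C\big(\norm{\nabla\bu}^2+\norm{\nabla\phi}_4^4\big)
\big(1+\norm{\mathbb M}^2\big).
\]
As long as $\norm{\mathbb M}\le1$, the right-hand side has integral
$O(\varepsilon^2)$. For small $\varepsilon$ this bound therefore persists up to
time $T$, and $\norm{\mathbb M}_{L^2(0,T;H^1)}=O(\varepsilon)$.

Now take $\bC=\beta\I$ in (5). The function $\theta:=(\tr\mathbb M,\beta)$
satisfies $\theta(0)=2\varepsilon$ and $\theta'+\gamma\theta=r$, where
$\gamma:=1+\kappa\sigma/\mu(0)$ and
\[
|r|\le C\norm{\mathbb M}_{H^1}\big(\norm\bu_{H^1}+\norm\phi_{H^1}\big).
\]
Thus $\norm r_{L^1(0,T)}=O(\varepsilon^2)$. Since
$\tr\ln\B=\tr\mathbb M-\psi(\B)$, it follows that
$(\tr\ln\B,\beta)=2\varepsilon e^{-\gamma t}+O(\varepsilon^2)$. Using $\cE\ge0$
and $\norm{\nabla f}^2\ge\sigma(f,\beta)^2$, we obtain
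\[
\frac{\mu(0)}2\varepsilon^2+O(\varepsilon^3)
\ge c\int_0^T\norm{\nabla\tr\ln\B}^2\dtau
\ge\frac{2c\sigma}\gamma\big(1-e^{-2\gamma T}\big)\varepsilon^2
+O(\varepsilon^3).
\]
Divide by $\varepsilon^2$, let $\varepsilon\to0$, and then let
$\sigma\to\infty$. The result is $c\le\frac\kappa4$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADG} H. Abels, D. Depner and H. Garcke, Existence of weak solutions for
a diffuse interface model for two-phase flows of incompressible fluids with
different densities, J. Math. Fluid Mech. {\bf 15} (2013), 453--480.

\bibitem{AGG} H. Abels, H. Garcke and G. Gr\"un, Thermodynamically consistent,
frame indifferent diffuse interface models for incompressible two-phase flows
with different densities, Math. Models Methods Appl. Sci. {\bf 22} (2012),
1150013.

\bibitem{AW} H. Abels and M. Wilke, Convergence to equilibrium for the
Cahn--Hilliard equation with a logarithmic free energy, Nonlinear Anal.
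{\bf 67} (2007), 3176--3193.

\bibitem{BB} J. W. Barrett and S. Boyaval, Existence and approximation of a
(regularized) Oldroyd-B model, Math. Models Methods Appl. Sci. {\bf 21} (2011),
1783--1837.

\bibitem{BLS} J. W. Barrett, Y. Lu and E. S\"uli, Existence of large-data
finite-energy global weak solutions to a compressible Oldroyd-B model, Commun.
Math. Sci. {\bf 15} (2017), 1265--1323.

\bibitem{BLM} S. Boyaval, T. Leli\`evre and C. Mangoubi, Free-energy-dissipative
schemes for the Oldroyd-B model, M2AN Math. Model. Numer. Anal. {\bf 43} (2009),
523--561.

\bibitem{CLT} F. Cheng, R. Lasarzik and M. Thomas, Analysis of a Cahn--Hilliard
model for viscoelastoplastic two-phase flows, arXiv:2509.25508.

\bibitem{CK} P. Constantin and M. Kliegl, Note on global regularity for
two-dimensional Oldroyd-B fluids with diffusive stress, Arch. Ration. Mech.
Anal. {\bf 206} (2012), 725--740.

\bibitem{Eyre} D. J. Eyre, Unconditionally gradient stable time marching the
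Cahn--Hilliard equation, Mater. Res. Soc. Symp. Proc. {\bf 529} (1998), 39--46.

\bibitem{GKT} H. Garcke, B. Kov\'acs and D. Trautwein, Viscoelastic
Cahn--Hilliard models for tumour growth, Math. Models Methods Appl. Sci.
{\bf 32} (2022), 2673--2758.

\bibitem{GT} H. Garcke and D. Trautwein, Approximation and existence of a
viscoelastic phase-field model for tumour growth in two and three dimensions,
Discrete Contin. Dyn. Syst. Ser. S {\bf 17} (2024), 221--284.

\bibitem{GM} N. Gigli and S. J. N. Mosconi, A variational approach to the
Navier--Stokes equations, Bull. Sci. Math. {\bf 136} (2012), 256--276.

\bibitem{GGM} G. Gr\"un, F. Guill\'en-Gonz\'alez and S. Metzger, On fully
decoupled, convergent schemes for diffuse interface models for two-phase flow
with general mass densities, Commun. Comput. Phys. {\bf 19} (2016), 1473--1502.

\bibitem{HL} D. Hu and T. Leli\`evre, New entropy estimates for Oldroyd-B and
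related models, Commun. Math. Sci. {\bf 5} (2007), 909--916.

\bibitem{LX} Y.-J. Lee and J. Xu, New formulations, positivity preserving
discretizations and stability analysis for non-Newtonian flow models, Comput.
Methods Appl. Mech. Engrg. {\bf 195} (2006), 1180--1206.

\bibitem{LT} Y. Liu and D. Trautwein, On a diffuse interface model for
incompressible viscoelastic two-phase flows, arXiv:2212.13507.

\bibitem{LNS} M. Luk\'a\v{c}ov\'a-Medvid'ov\'a, H. Notsu and B. She, Energy
dissipative characteristic schemes for the diffusive Oldroyd-B viscoelastic
fluid, Internat. J. Numer. Methods Fluids {\bf 81} (2016), 523--557.

\bibitem{MAA} D. Mokbel, H. Abels and S. Aland, A phase-field model for
fluid-structure interaction, J. Comput. Phys. {\bf 372} (2018), 823--840.

\bibitem{Nir} L. Nirenberg, On elliptic partial differential equations, Ann.
Scuola Norm. Sup. Pisa (3) {\bf 13} (1959), 115--162.

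\bibitem{Pir} O. Pironneau, On the transport-diffusion algorithm and its
applications to the Navier--Stokes equations, Numer. Math. {\bf 38} (1982),
309--332.

\bibitem{Sch} M. E. Schonbek, $L^2$ decay for weak solutions of the
Navier--Stokes equations, Arch. Rational Mech. Anal. {\bf 88} (1985), 209--222.

\bibitem{Sieber} O. Sieber, On convergent schemes for a two-phase Oldroyd-B type
model with variable polymer density, J. Numer. Math. {\bf 28} (2020), 99--129.

\end{thebibliography}
\end{document}
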